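# A short proof of the removability theorem for div v = 0 in weighted Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moonens, Russ and Tuominen characterized the compact sets that are removable for divergence-free fields in $L^p_{1/w}(\mathbb R^n)$. Their criterion is a weighted Hausdorff measure when $p=\infty$ and a weighted Sobolev capacity when $1<p<\infty$. We give a short proof, under weaker hypotheses, from the Hahn–Banach theorem, truncation and the Poincaré inequality. The statement for $p<\infty$ is false as printed, even for some $p$ with $w=1$. We prove it in every case in which it is true and determine all the exceptions.

## 1. Introduction

### Definitions

Let $w\in L^1_{\rm loc}(\mathbb R^n)$ be positive a.e. Let $1<p\le\infty$, and let $q\in[1,\infty)$ be the conjugate exponent. Put
$$
d\mu=\omega\,dx,\qquad \omega=\begin{cases}w,&p=\infty,\\ w^{q-1},&p<\infty.\end{cases}
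$$
We always assume $\omega\in L^1_{\rm loc}$. We write $\|\cdot\|$ for the norm of $L^q(\mu)$, and $\|u\|_W^q=\|u\|^q+\|\nabla u\|^q$. The space of compactly supported Lipschitz functions on $\mathbb R^n$ is $\mathrm{Lip}_c$. "Near $K$" means "in some neighbourhood of $K$". Balls are open, and $\lambda B$ is the concentric dilate of $B$.

The space $L^p_{1/w}$ consists of the vector fields $v$ on $\mathbb R^n$ with $\int|v|^pw^{-1}dx<\infty$ if $p<\infty$, and with $v/w\in L^\infty$ if $p=\infty$. A compact set $S$ is **removable** if every $v\in L^p_{1/w}$ that satisfies
$$
\int v\cdot\nabla\varphi\,dx=0
$$
for all $\varphi\in\mathrm{Lip}_c$ vanishing near $S$ satisfies it for all $\varphi\in \mathrm{Lip}_c$.

For $p=\infty$, the weight is **1-admissible** if there are constants $C_D,C_P$ and $\tau\geq1$ such that
$$
\mu(2B)\le C_D\,\mu(B),\qquad \int_B|f-f_B|\,d\mu\le C_P\,r\int_{\tau B}|\nabla f|\,d\mu \tag{1}
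$$
for all balls $B=B(x,r)$ and all $f\in\mathrm{Lip}_c$. Here $f_B$ is the $\mu$-mean of $f$ on $B$. Put $h(B)=\mu(B)/r$. Let $\mathcal H^h_\delta(S)$ be the infimum of $\sum h(B_i)$ over countable covers of $S$ by balls of radius at most $\delta$, and let $\mathcal H^h=\lim_{\delta\to0}\mathcal H^h_\delta$.

The **capacity** of a compact set $K$ is
$$
\operatorname{Cap}(K)=\inf\{\|u\|_W^q:\ u\in C_c^\infty,\ u\ge1\text{ near }K\}.
$$
The measure $\mu$ is **parabolic** if for every compact $L$ there are $\theta_k\in\mathrm{Lip}_c$, equal to $1$ near $L$, with $\|\nabla\theta_k\|\to0$.

### Previous results

For $w=1$ and $p=\infty$, the removable sets are those with $\mathcal H^{n-1}(S)=0$ (Šilhavý [11], Moonens [8], Phuc–Torres [10]). For $w=1$ and $n/(n-1)<p<\infty$, they are the sets of capacity zero [10]. The weighted theorem of Moonens, Russ and Tuominen [9, Theorem 1.1] asserts the following.

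> **(i)** If $p=\infty$, $w$ is 1-admissible, and $h(B(x,r))\to\infty$ as $r\to\infty$ for every $x$, then $S$ is removable if and only if $\mathcal H^h(S)=0$.
>
> **(ii)** If $1<p<\infty$ and $w^{q-1}\in A_q$, then $S$ is removable if and only if $\operatorname{Cap}(S)=0$.

The Muckenhoupt condition in (ii) means that, for all balls $B$,
$$
\mu(B)\Big(\int_Bw^{-1}dx\Big)^{q-1}\le C|B|^q. \tag{2}
$$

The proof in [9] is the only one I know of in the weighted setting. Following [10], it constructs a positive measure $\nu$ on $S$, proves a trace inequality for $\nu$, and solves $\operatorname{div}v=\nu$. Part (i) uses a weighted Frostman lemma, metric $BV$ theory, the coarea formula and the boxing inequality of [5]. Part (ii) uses the Bessel potential description of weighted Sobolev spaces, the comparison of three capacities, and the existence of capacitary measures.

### Statement (ii) needs a correction

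Take $n=1$, $w=1$ and $S=\{0\}$. If $v\in L^p(\mathbb R)$ and $v'=0$ off $S$, then $v$ is constant on each half-line, so $v=0$. Thus $S$ is removable. But $\operatorname{Cap}(S)\geq1/q$, because
$$
|u(0)|^q\le q\int|u|^{q-1}|u'|\,dx\le q\|u\|_W^q .
$$
Section 5 gives counterexamples in every dimension. The gap is in the proof of [9, Proposition 4.13]. There, the Poincaré inequality for functions supported in $B(0,2R)$ is applied to a function that need not be supported in that ball. All references to [9] are to its arXiv version; I have not compared the journal text.

### Results

**Theorem A.** *Let $p=\infty$, let $w$ be 1-admissible, and assume $\liminf_{r\to\infty}h(B(0,r))>0$. A compact set $S$ is removable if and only if $\mathcal H^h(S)=0$.*

**Theorem B.** *Let $1<p<\infty$, and let $w^{q-1}$ and $w^{-1}$ be locally integrable. A compact set $S$ is removable if and only if at least one of the following holds:*

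*(a) $\operatorname{Cap}(S)=0$;*

*(b) $\mu$ is parabolic, and there is $a\in S$ such that every compact subset of $S\setminus\{a\}$ has capacity zero.*

Theorem A contains (i). Theorem B covers every weight satisfying (2). It shows that the equivalence in (ii) holds for all compact sets unless $\mu$ is parabolic and some point has positive capacity. In that remaining case the equivalence fails, the point itself being a counterexample. For fields that are only locally in $L^p_{1/w}$, the equivalence holds without exception (Corollary 4).

### What is new

The main simplification is that no measure on $S$ is constructed. Duality turns removability directly into the existence of Lipschitz functions with small gradient, and the size of $S$ is read off from those functions. All the machinery listed above drops out. The weaker growth condition, the removal of the Muckenhoupt condition, and the correction (b) come from the same argument.

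Several of the ideas have a history.

- Duality between removability and approximation is classical; see Littman [6] and Hedberg [4].
- Lemma 2 uses the half-density balls of the boxing argument [3, 5] and a thin truncation, as in the unweighted lemma of Malý, Swanson and Ziemer [7, Lemma 5.1]. Their proof uses differentiation of a monotone function, medians, the Besicovitch theorem and a limit over finite subfamilies. Here the truncation is fixed by counting before any ball is chosen, so those steps are not needed.
- Exceptions of the form (b) are known for bounded $p$-harmonic functions [1, 2]. Relatedly, for $w=1$ and $p\le n/(n-1)$, no nonzero positive measure is the divergence of an $L^p$ field [10].

No result of these papers is used below. Besides basic measure theory and the Hahn–Banach theorem, the proofs of Theorems A and B use three textbook facts:

1. A Lipschitz function is differentiable a.e., and its gradient vanishes a.e. on each level set. In particular, composition with $T(s)=\min(1,\max(s,0))$ does not increase $|\nabla u|$.
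2. The Poincaré inequality in (1) holds for Lebesgue measure.
3. Every finite family of balls has a disjoint subfamily whose triples cover the union of the family.

## 2. Duality

Fix a nonempty compact set $S$.

The capacity is unchanged if the infimum is taken over $u\in\mathrm{Lip}_c$ with $u=1$ near $K$. In one direction, replace $u$ by $T(u)$. In the other, mollify. The mollified functions and their gradients are uniformly bounded, are supported in a fixed ball, and converge a.e., so they converge in $L^q(\mu)$. We use Lipschitz test functions from now on. Taking maxima of test functions shows that $\operatorname{Cap}$ is finitely subadditive.

For $\varphi\in\mathrm{Lip}_c$ define the seminorm
$$
[\varphi]=\inf\{\|\nabla u\|:\ u\in\mathrm{Lip}_c,\ u=\varphi\text{ near }S\}.
$$

**Lemma 1.** *The set $S$ is removable if and only if $[\varphi]=0$ for all $\varphi\in\mathrm{Lip}_c$. Moreover,*
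$$
\operatorname{Cap}(S\cap\operatorname{supp}\varphi)=0\quad\Longrightarrow\quad[\varphi]=0. \tag{3}
$$
*In particular, compact sets of capacity zero are removable.*

*Proof.* The map $g\mapsto g\omega$ is an isometry of $L^p(\mu;\mathbb R^n)$ onto $L^p_{1/w}$. Hence $L^p_{1/w}$ is the dual of $L^q(\mu;\mathbb R^n)$ under the pairing $\int v\cdot F\,dx$. Let
$$
G=\{\nabla\psi:\ \psi\in\mathrm{Lip}_c,\ \psi=0\text{ near }S\}.
$$
Removability says that every continuous functional vanishing on $G$ vanishes on every $\nabla\varphi$. By Hahn–Banach, this means that every $\nabla\varphi$ is at distance zero from $G$. That distance is $[\varphi]$.

For (3), take $\chi_k\in \mathrm{Lip}_c$ equal to $1$ near $S\cap\operatorname{supp}\varphi$, with $\|\chi_k\|_W\to0$. Then $\varphi\chi_k=\varphi$ near $S$, and $\|\nabla(\varphi\chi_k)\|\to0$ by the product rule. ∎

## 3. Proof of Theorem A

In this section $q=1$ and the hypotheses of Theorem A are in force. The growth condition implies $\mu(\mathbb R^n)=\infty$.

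**Lemma 2.** *If $u\in\mathrm{Lip}_c$ equals $1$ near $S$, then $S$ is covered by finitely many balls $B_i'$, centred in $S$, with*
$$
\sum_i h(B_i')\le C\|\nabla u\|,\qquad C=C(C_D,C_P,\tau).
$$

*Proof.* Choose $\rho>0$ such that $u=1$ on $B(x,\rho)$ for all $x\in S$. Let $m=\min_{x\in S}\mu(B(x,\rho))>0$.

The $N$ sets $\{j<Nu<j+1\}$, $j=0,\dots,N-1$, are disjoint subsets of $\operatorname{supp}u$. At most $2\mu(\operatorname{supp}u)/m$ of them have measure greater than $m/2$. So for large $N$ at least half of them have measure at most $m/2$. One of these, say $E=\{j<Nu<j+1\}$, satisfies
$$
\int_E|\nabla u|\,d\mu\le\frac2N\|\nabla u\|.
$$
Put $f=T(Nu-j)\in\mathrm{Lip}_c$. Then $f=1$ wherever $u=1$, $f$ takes only the values $0$ and $1$ outside $E$, and $\|\nabla f\|\le2\|\nabla u\|$.

Let $x\in S$. The mean $f_{B(x,r)}$ is continuous in $r$, equals $1$ at $r=\rho$, and tends to $0$ as $r\to\infty$. So $f_B=\frac12$ for some $B=B(x,r)$ with $r>\rho$. We have $|f-f_B|=\frac12$ outside $E$, and $\mu(E)\le m/2\le\mu(B)/2$. Thus (1) gives
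$$
\frac14\,\mu(B)\le\int_B|f-f_B|\,d\mu\le C_P\,r\int_{\tau B}|\nabla f|\,d\mu .
$$

By compactness and fact 3, we can choose finitely many of these balls $B_i$ such that the $\tau B_i$ are disjoint and the $B_i'=3\tau B_i$ cover $S$. By doubling, $h(B_i')\le C'h(B_i)$ with $C'=C'(C_D,\tau)$. Therefore
$$
\sum_ih(B_i')\le4C'C_P\sum_i\int_{\tau B_i}|\nabla f|\,d\mu\le8C'C_P\|\nabla u\|. \qquad ∎
$$

**Necessity.** Let $S$ be removable, and fix $\delta>0$. Then
$$
c_\delta:=\inf\{h(B(x,r)):\ x\in S,\ r\ge\delta\}>0 .
$$
Indeed, $h(B(x,r))$ is positive and continuous in $(x,r)$. For $r\geq 2\max_S|x|$ it is at least $\frac12h(B(0,r/2))$, which stays away from $0$ as $r\to\infty$.

Lemma 1, applied to a $\varphi$ equal to $1$ near $S$, gives functions $u$ equal to $1$ near $S$ with $\|\nabla u\|$ arbitrarily small. So for every $\varepsilon\in(0,c_\delta)$, Lemma 2 gives a cover of $S$ by balls centred in $S$ with $\sum h(B_i')<\varepsilon$. By the definition of $c_\delta$, all their radii are less than $\delta$. Hence $\mathcal H^h_\delta(S)=0$ for every $\delta$.

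**Sufficiency.** Let $\mathcal H^h(S)=0$ and $\varepsilon>0$. Cover $S$ by finitely many balls $B_i=B(x_i,r_i)$ with $r_i\le1$ and $\sum h(B_i)<\varepsilon$. The function $u(x)=\max_iT(2-|x-x_i|/r_i)$ equals $1$ near $S$, and
$$
\|u\|_W\le\sum_i\Big(1+\frac1{r_i}\Big)\mu(2B_i)\le2C_D\,\varepsilon .
$$
So $\operatorname{Cap}(S)=0$, and $S$ is removable by Lemma 1. ∎

## 4. Proof of Theorem B

**Necessity.** Let $S$ be removable with $\operatorname{Cap}(S)>0$. We prove (b). By compactness and finite subadditivity, there is $a\in S$ such that $S_r=S\cap\overline B(a,r)$ has positive capacity for every $r>0$.

Let $K\subset S\setminus\{a\}$ and $L\supset S$ be arbitrary compact sets, with $K$ possibly empty. Choose $r>0$ and $\varphi\in\mathrm{Lip}_c$ with $\varphi=1$ near $S_r$ and $\varphi=0$ near $K$. Lemma 1, followed by truncation with $T$, gives $u_k\in\mathrm{Lip}_c$ such that
$$
0\le u_k\le1,\qquad u_k=1\text{ near }S_r,\qquad u_k=0\text{ near }K,\qquad\|\nabla u_k\|\to0 .
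$$
On every ball $B$, Hölder's inequality gives
$$
\int_B|\nabla u_k|\,dx\le\Big(\int_Bw^{-1}dx\Big)^{1/p}\|\nabla u_k\|\to0 .
$$
Pass to a subsequence whose Lebesgue means on the unit ball converge, say to $c$. By the unweighted Poincaré inequality, $u_k\to c$ in $L^1_{\rm loc}(dx)$. After passing to a further subsequence, $u_k\to c$ a.e.

Fix $\chi\in\mathrm{Lip}_c$ equal to $1$ near $L$. By the product rule and dominated convergence,
$$
\|\chi(u_k-c)\|_W\to0 .
$$
This has three consequences.

- If $c\ne1$, the functions $\chi(u_k-c)/(1-c)$ equal $1$ near $S_r$, so $\operatorname{Cap}(S_r)=0$. This contradicts the choice of $a$. Hence $c=1$.
- The functions $\chi(1-u_k)$ equal $1$ near $K$, so $\operatorname{Cap}(K)=0$.
- The functions $\theta_k=u_k+\chi(1-u_k)\in\mathrm{Lip}_c$ equal $1$ near $L$, and $\|\nabla\theta_k\|\to0$.

Since $K$ and $L$ were arbitrary, (b) holds.

**Sufficiency.** Case (a) is part of Lemma 1. Assume (b), and let $\varphi\in\mathrm{Lip}_c$. Take $\chi\in\mathrm{Lip}_c$ equal to $1$ near $S$. Parabolicity gives $[\chi]=0$. So in proving $[\varphi]=0$ we may subtract $\varphi(a)\chi$ and assume $\varphi(a)=0$.

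For $t>0$ let $\varphi_t=\max(-t,\min(\varphi,t))$. Then $\varphi-\varphi_t$ vanishes near $a$, so $[\varphi-\varphi_t]=0$ by (3). Hence
$$
[\varphi]^q\le\|\nabla\varphi_t\|^q=\int_{\{0<|\varphi|<t\}}|\nabla\varphi|^q\,d\mu\longrightarrow0\qquad(t\to0).
$$
By Lemma 1, $S$ is removable. ∎

## 5. The exceptional case

Theorems A and B are now proved. This section gives an explicit test for parabolicity and a version of (ii) with no exception. We keep the hypotheses of Theorem B.

**Proposition 3.** *Let $I=\int_{|x|>1}|x|^{(1-n)p}\,w^{-1}dx$. If $I<\infty$, then $\mu$ is not parabolic. If $I=\infty$ and (2) holds, then $\mu$ is parabolic.*

*Proof.* Let $\theta\in\mathrm{Lip}_c$ equal $1$ on the unit ball. Integration along rays and Hölder's inequality give
$$
|\mathbb S^{n-1}|\le\int_{|x|>1}|\nabla\theta|\,|x|^{1-n}dx\le I^{1/p}\|\nabla\theta\|.
$$
This proves the first claim.

For the second, let $b_j$ be the contribution of $\{2^j<|x|<2^{j+1}\}$ to $I$. Let $\theta_j=T(2-2^{-j}|x|)$ and $B_j=B(0,2^{j+1})$. Since $\int_{B_j}w^{-1}dx\ge2^{j(n-1)p}b_j$ and $p(q-1)=q$, condition (2) gives
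$$
\|\nabla\theta_j\|^q\le2^{-jq}\mu(B_j)\le Cb_j^{1-q}.
$$
Put $s=\sum_{j=J}^Mb_j$ and $\theta=s^{-1}\sum_{j=J}^Mb_j\theta_j$. Then $\theta=1$ on $B(0,2^J)$. The gradients $\nabla\theta_j$ are carried by disjoint annuli, so $\|\nabla\theta\|^q\le Cs^{1-q}$. For each $J$, this tends to $0$ as $M\to\infty$. ∎

For $w=1$, we have $I<\infty$ exactly when $(n-1)p>n$, which is the range of [10]. If $(n-1)p<n$, then $\mu$ is parabolic and $q>n$, so points have positive capacity by Morrey's inequality. By Theorem B, the nonempty removable sets are then exactly the singletons. Thus (ii) has counterexamples in every dimension.

**Corollary 4.** *A compact set $S$ is removable for the class of fields that are locally in $L^p_{1/w}$ if and only if $\operatorname{Cap}(S)=0$.*

*Proof.* Suppose $\operatorname{Cap}(S)=0$, and let $v$ be such a field, divergence-free off $S$. The functions $\varphi\chi_k$ from the proof of Lemma 1 are supported in $\operatorname{supp}\varphi$. So Hölder's inequality gives
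$$
\int v\cdot\nabla\varphi\,dx=\int v\cdot\nabla(\varphi\chi_k)\,dx\to0 .
$$

Conversely, suppose $S$ is removable for the local class. Choose a locally bounded $\lambda\ge1$ such that $\tilde w=\lambda w$ satisfies $\int\tilde w^{-1}dx<\infty$. A large enough constant on each shell $\{j\le|x|<j+1\}$ will do. Every field in $L^p_{1/\tilde w}$ is locally in $L^p_{1/w}$, so $S$ is removable for $\tilde w$. By Proposition 3, $\tilde w^{q-1}dx$ is not parabolic. Theorem B shows that $S$ has capacity zero for $\tilde w$, and hence for $w\le\tilde w$. ∎
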